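\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=18mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Stable processes on horn-shaped regions]{\bfseries A short proof of the Dirichlet heat kernel estimates for symmetric stable processes on horn-shaped regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
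We give a short proof of the theorem of X.~Chen, P.~Kim and J.~Wang on the Dirichlet heat kernel of the symmetric $\alpha$-stable process in a horn-shaped $C^{1,1}$ region. Every case of their theorem is read off from one two-sided estimate, which holds for all times and does not need their additional monotonicity hypothesis. The lower bound uses one jump between two balls. The upper bound follows from an inequality valid in every open set, which we obtain by applying Jensen's inequality to the killing rate along the path. No chaining, iterative improvement of bounds, or intrinsic ultracontractivity of the horn is used.
\end{abstract}

\maketitle

\section{Background and main results}\label{section1}

Let $d\ge2$ and $\alpha\in(0,2)$, and let $X=\{X_t,\Pp^x\}$ be the rotationally symmetric $\alpha$-stable process in $\R^d$. Its generator is $\Delta^{\alpha/2}$, its L\'evy density is $\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}$, and by \cite{BG} its transition density satisfies
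\begin{equation}\label{e:free}
p(t,x,y)\simeq t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\simeq\frac{t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}}.
\end{equation}
For an open set $D$, write $\tau_D$ for the first exit time from $D$, $\delta_D(x)$ for the distance from $x$ to $D^c$, and $p_D(t,x,y)$ for the transition density of $X$ killed at $\tau_D$.

Z.-Q.~Chen, Kim and Song \cite[Theorem 1.1]{CKS} proved the following for a uniformly $C^{1,1}$ open set $D$ and any $T>0$.
\begin{itemize}
\item[(i)] For $0<t\le T$ and $x,y\in D$,
\begin{equation}\label{e:cks1}
p_D(t,x,y)\simeq p(t,x,y)\Big(\frac{\delta_D(x)^{\alpha/2}}{\sqrt t}\wedge1\Big)\Big(\frac{\delta_D(y)^{\alpha/2}}{\sqrt t}\wedge1\Big).
\end{equation}
\item[(ii)] If $D$ is bounded, with first Dirichlet eigenvalue $\lambda_D$, then for $t\ge T$ and $x,y\in D$,
\begin{equation}\label{e:cks2}
p_D(t,x,y)\simeq\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}e^{-\lambda_Dt}.
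\end{equation}
\end{itemize}
Bogdan, Grzywny and Ryznar \cite{BGR} extended (i) to $\kappa$-fat sets, with survival probabilities as boundary factors. A horn whose width tends to zero at infinity is not fat, and its heat kernel behaves differently. It was estimated for all times by X.~Chen, Kim and Wang \cite{CKW}. Our purpose is to prove their theorem by a much shorter argument, in which \eqref{e:cks1} and \eqref{e:cks2} are used only for a ball and its exterior.

\medskip

\noindent{\bf Notation}\,\, We write $F\lesssim G$ if $F\le cG$, and $F\simeq G$ if $F\lesssim G\lesssim F$. The relation $F\asymp Ge^{-H}$ means that $Ge^{-c_1H}\lesssim F\lesssim Ge^{-c_2H}$, as in \cite[Propositions 4.3 and 5.6]{CKW}. Constants are positive. They may depend on $d$, $\alpha$, the region and the functions $f$, $g$ below, but never on time or space variables. The constants $c_1,c_2,\dots$ are renumbered in each proof.

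\subsection{Setting and main result}
Fix a continuous function $f:\R\to(0,\infty)$ which is constant on $(-\infty,0]$, is $C^{1,1}$ and non-increasing on $(0,\infty)$, tends to $0$ at infinity, and satisfies
\begin{equation}\label{e:doub}
f(cs)\simeq f(s)\quad\text{on $\R$, for each $c\ge1$.}
\end{equation}
Write $x=(x_1,\tilde x)\in\R\times\R^{d-1}$. An open set $D$ is $C^{1,1}$ at $z\in\partial D$ with characteristics $(r_0,\Lambda)$ if, in some orthonormal coordinates with origin $z$,
$$D\cap B(z,r_0)=\{v:|v|<r_0,\ v_1>\Gamma(\tilde v)\},$$
where $\Gamma(0)=0$, $\nabla\Gamma(0)=0$, $|\nabla\Gamma|\le\Lambda$ and $\nabla\Gamma$ is $\Lambda$-Lipschitz. For $x\in D$, let $z_x$ denote a point of $\partial D$ nearest to $x$.

\begin{definition}\label{d:horn}
An open set $D\subset\R^d$ is a horn-shaped $C^{1,1}$ region with reference function $f$ if there are $M\ge2f(0)$, $c_*\in(0,1]$ and $\Lambda>0$ with these properties:
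\begin{itemize}
\item[(i)] $D\cap\{x_1<M\}$ is bounded;
\item[(ii)] $D\cap\{x_1>M\}=\{x:x_1>M,\ |\tilde x|<f(x_1)\}$;
\item[(iii)] for each $x\in D$, the set $D$ is $C^{1,1}$ at $z_x$ with characteristics $(c_*f(x_1),\Lambda)$.
\end{itemize}
\end{definition}

Fix such a region. Following \cite{CKW}, put
$$
\Psi(t,x):=\frac{\delta_D(x)^{\alpha/2}\big(f(x_1)^{\alpha/2}\wedge t^{1/2}\big)}{t\wedge1}\wedge1,\qquad
\phi(x):=\frac{\delta_D(x)^{\alpha/2}f(x_1)^{\alpha/2}}{(1+|x|)^{d+\alpha}}.
$$
Given $C_0>0$, let $t_0(x)$ be the unique positive solution of
\begin{equation}\label{e:t0}
e^{-C_0t_0(x)f(x_1)^{-\alpha}}=t_0(x)(1+|x|)^{-(d+\alpha-1)}.
\end{equation}
For $x,y\in D$ we use throughout the abbreviations
$$
m(x):=f(x_1)^\alpha,\qquad w(x):=(1+|x|)^{-d-\alpha},\qquad m_*:=m(x)\vee m(y),\qquad R:=2+(|x|\wedge|y|).
$$

The following is \cite[Theorem 1.3]{CKW}. There it is asserted for some $C_0$ and $C_1$; our proof allows any choice in the ranges below.

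\begin{theorem}[Chen, Kim and Wang]\label{Main}
Let $D$ be a horn-shaped $C^{1,1}$ region with reference function $f$. Fix $C_0>0$ and $0<C_1\le f(0)^{-\alpha}$. The following estimates hold uniformly in $x,y\in D$.

\smallskip
\noindent{\rm(1)} For $0<t\le C_1m_*\,(\le1)$,
\begin{equation}\label{e:hk1}
p_D(t,x,y)\simeq p(t,x,y)\Psi(t,x)\Psi(t,y).
\end{equation}

\noindent{\rm(2)} Assume also that $f(s)\gtrsim(1+s)^{-q}$ on $(0,\infty)$ for some $q>0$, and that $f(s)^\alpha\log(2+s)\simeq g(s)$ for a monotone function $g$ on $(0,\infty)$.
\begin{itemize}
\item[(i)] Let $g$ be non-increasing with limit $0$. Then $\sup_Dt_0<\infty$, and there are constants $C_2,\dots,C_5$ such that for $C_1m_*\le t\le C_2(t_0(x)\vee t_0(y))$,
\begin{equation}\label{e:hk2}
p_D(t,x,y)\asymp p(t,x,y)\Psi(t,x)\Psi(t,y)e^{-t/m_*},
\end{equation}
while for $t\ge C_2(t_0(x)\vee t_0(y))$,
\begin{equation}\label{e:hk3}
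\begin{split}
&\max\Big\{\int_0^{s_1(C_3t)}f(s)^{d-1}e^{-C_4tf(s)^{-\alpha}}\,ds,\ e^{-C_4t}\Big\}\\
&\qquad\lesssim\frac{p_D(t,x,y)}{\phi(x)\phi(y)}\lesssim
\max\Big\{\int_0^{s_1(C_3t)}f(s)^{d-1}e^{-C_5tf(s)^{-\alpha}}\,ds,\ e^{-C_5t}\Big\}.
\end{split}
\end{equation}
Here $s_1(t):=2\vee\inf\{s>0:g(s)\le t\}$.
\item[(ii)] Let $g$ be non-decreasing. Then $\inf_Dt_0>0$, and there is a constant $C_2$ such that \eqref{e:hk2} holds for $C_1m_*\le t\le C_2(t_0(x)\wedge t_0(y))$, while for $t\ge C_2(t_0(x)\wedge t_0(y))$,
\begin{equation}\label{e:hk5}
p_D(t,x,y)\asymp\phi(x)\phi(y)e^{-t}.
\end{equation}
\end{itemize}
\end{theorem}

We deduce it from an estimate with no cases. Set
$$
\psi(t,x):=\Big(\frac{\delta_D(x)^\alpha}{t}\wedge1\Big)^{1/2}\Big(\frac{m(x)}{t}\wedge1\Big)^{1/2},\qquad
I(t,r):=\int_0^rf(s)^{d-1}e^{-tf(s)^{-\alpha}}\,ds,
$$
and, for $a>0$,
$$
H_a(t,x,y):=\psi(t,x)\psi(t,y)\Big[p(t,x,y)e^{-at/m_*}+t^2w(x)w(y)I(at,R)\Big].
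$$

\begin{theorem}\label{One}
For every horn-shaped $C^{1,1}$ region $D$ there are $a,b>0$ such that
$$
H_b(t,x,y)\lesssim p_D(t,x,y)\lesssim H_a(t,x,y),\qquad t>0,\ x,y\in D.
$$
\end{theorem}

\begin{remark}
(i) The first term of $H_a$ corresponds to a direct jump between neighbourhoods of $x$ and $y$. The second corresponds to two jumps, with a stay in a wider part of the horn between them.

\noindent(ii) Theorem \ref{One} does not require $f(s)^\alpha\log(2+s)$ to be comparable to a monotone function.

\noindent(iii) Iterating \eqref{e:doub} with $c=2$ shows that $f(s)\gtrsim(1+s)^{-q}$ always holds for some $q>0$. We fix such a $q$.
\end{remark}

The main step is the upper bound. Let
$$\kappa(z):=\int_{D^c}\nu(z-v)\,dv,\qquad z\in D,$$
be the rate of jumps out of $D$. Proposition \ref{p:up} states that for \emph{every} open set $D$,
\begin{equation}\label{e:key}
p_D(t,x,y)\le c(d,\alpha)\,\frac{\Ee^x[\tau_D\wedge t]}{t}\,\frac{\Ee^y[\tau_D\wedge t]}{t}\int_Dp(t,x,z)e^{-t\kappa(z)/6}p(t,z,y)\,dz.
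\end{equation}
To prove it we write $1=e^{A_t/2}e^{-A_t/2}$ along a surviving path, where $A_t=\int_0^t\kappa(X_s)\,ds$. Even with the weight $e^{A_t/2}$, the killed process is dominated by a constant multiple of the free one. By Jensen's inequality, $e^{-A_t/2}$ is at most an average of terms that each involve one point $z$ of the path. In a horn, the two terms of $H_a$ then come from the ranges $2+|z|>R/2$ and $2+|z|\le R/2$.

\subsection{Relation with earlier work}
The only earlier proof of Theorem \ref{Main} that we know is the one in \cite{CKW}. It uses nineteen lemmas and treats three ranges of time separately, with further divisions according to the positions of $x$ and $y$. Its lower bounds involve chaining, and its upper bounds in the last range come from an iteration that is carried out separately for the two kinds of $g$. It also relies on the intrinsic ultracontractivity, ground state and exit time estimates of \cite{Kw,CKW19}. We use no result from these three papers.

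Schr\"odinger operators with confining potentials behave in a similar way. The large-time estimates of Kaleta and Schilling \cite{KS} already contain integrals like the one in \eqref{e:key}. Chen, Kaleta and Wang \cite{CKaW} obtained the analogue of Theorem \ref{Main} for such operators, again by iteration.

Our tools have the following origins. Jensen's inequality in the time variable is Symanzik's device \cite{Sy} for Feynman--Kac integrals. The weight $e^{A_t}$ is the one that turns the killed process into the censored process \cite{BBC}. Lemma \ref{l:Q} combines Khas'minskii's argument \cite{Kh} with a many-step form of the 3P inequality \cite{BJ}; see \cite{BHJ} for such perturbation series. Lemmas \ref{l:low} and \ref{l:bdry} adapt \cite[Lemma 2]{BGR}; see also \cite{KuS}. Versions of Lemmas \ref{l:exit}, \ref{l:low} and \ref{l:bdry} appear in \cite[Sections 2--4]{CKW}. What we add is the combination that yields \eqref{e:key}, a proof of the lower bound without cases, and the reduction of Theorem \ref{Main} to Theorem \ref{One}.

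\subsection{A toy example}
\begin{example}
Suppose that $\int_0^\infty f(s)^{d-1}\,ds<\infty$, as for $f(s)=(1+s)^{-\theta}$ with $\theta>1/(d-1)$. Then $e^{-t/f(1)^\alpha}\lesssim I(t,R)\lesssim e^{-t/f(0)^\alpha}$. Hence, up to multiplicative constants and constants in the exponents, $p_D(t,x,y)$ equals
$$\psi(t,x)\psi(t,y)\big[p(t,x,y)e^{-t/m_*}+t^2w(x)w(y)e^{-t}\big]\qquad\text{for all }t>0.$$
\end{example}

\medskip

Section \ref{section2} lists the facts we quote and estimates the mean exit time. Theorem \ref{One} is proved in Section \ref{section3}. Section \ref{section4} determines which term of $H_a$ dominates, and Section \ref{section5} completes the proof of Theorem \ref{Main}.

\section{Preparations}\label{section2}

\subsection{Preliminary estimates}
The kernels $p_U$ are symmetric, satisfy the Chapman--Kolmogorov equation, increase with the open set $U$, and are bounded by $p$. We extend them by zero outside $U\times U$. Besides \eqref{e:free}, we need four standard facts. For the first two, see \cite[Section 2 and the proof of Lemma 2]{BGR}.

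\smallskip
\noindent(a) \emph{Strong Markov property.} For open $U\subset D$, $x\in U$ and $y\in D$,
\begin{equation}\label{e:smp}
p_D(t,x,y)\ge\Ee^x\big[p_D(t-\tau_U,X_{\tau_U},y);\tau_U<t\big],\quad\text{with equality if }y\notin\overline U.
\end{equation}

\noindent(b) \emph{Ikeda--Watanabe formula} \cite{IW}. Let $x\in U$. On the event that $X$ leaves $U$ by a jump, which contains $\{X_{\tau_U}\notin\overline U\}$, the pair $(\tau_U,X_{\tau_U})$ has under $\Pp^x$ the density
\begin{equation}\label{e:IW}
(s,v)\mapsto\int_Up_U(s,x,u)\nu(u-v)\,du,\qquad s>0,\ v\in U^c.
\end{equation}
Its total mass is at most one. For $U=D$ this says that
\begin{equation}\label{e:Gk}
\int_0^\infty\!\!\int_Dp_D(s,x,z)\kappa(z)\,dz\,ds\le1,\qquad x\in D.
\end{equation}

\noindent(c) \emph{Dynkin's estimate.} For $r>0$ and every stopping time $S$ with finite mean,
\begin{equation}\label{e:dyn}
\Pp^x(|X_S-x|\ge r)\le c(d,\alpha)\,r^{-\alpha}\,\Ee^xS.
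\end{equation}
Indeed, fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1=\chi(0)$. Apply Dynkin's formula to $\chi((\cdot-x)/r)$, whose fractional Laplacian is bounded by $cr^{-\alpha}$.

\smallskip
\noindent(d) \emph{A ball and its exterior.} Let $B$ be a ball of radius $r$, and put $\lambda=\lambda_{B(0,1)}$. By scaling, \eqref{e:cks2} for the unit ball and \eqref{e:cks1} for its exterior give
\begin{align}
p_B(s,u,v)&\gtrsim r^{-d-\alpha}\delta_B(u)^{\alpha/2}\delta_B(v)^{\alpha/2}e^{-\lambda s/r^\alpha},&&s\ge r^\alpha,\ u,v\in B,\label{e:ball}\\
\Pp^u(\tau_{\R^d\setminus\overline B}>s)&\le c(T)\operatorname{dist}(u,B)^{\alpha/2}s^{-1/2},&&0<s\le Tr^\alpha,\ u\notin\overline B.\label{e:ext}
\end{align}

Next we record the geometry of the horn.

\begin{lemma}\label{l:geo}
There is $\varepsilon\in(0,2^{-1/\alpha}]$ such that the following hold for all $x\in D$.
\begin{itemize}
\item[(i)] $\delta_D(x)\lesssim f(x_1)\simeq f(2+|x|)$. In particular, $m_*\simeq f(R)^\alpha$.
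\item[(ii)] For $0<r\le\varepsilon f(x_1)$ there are balls $B\subset D$ and $B'\subset D^c$ of radius $r$ with $x\in B$, $\delta_B(x)=\delta_D(x)\wedge r$ and $\operatorname{dist}(x,B')=\delta_D(x)$.
\item[(iii)] $\kappa(x)\gtrsim1/m(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is clear on the bounded set $D\cap\{x_1\le M\}$. If $x_1>M$, then $\delta_D(x)\le f(x_1)$ and $2+|x|\simeq x_1$, so \eqref{e:doub} applies.

(ii) Choose $\varepsilon\le(c_*/2)\wedge(\Lambda f(0))^{-1}$. In the coordinates at $z_x$ we have $|\Gamma(\tilde v)|\le\Lambda|\tilde v|^2/2\le|\tilde v|^2/(2r)$. Hence the balls $B^\pm=\{v:|v|^2<\pm2rv_1\}$ satisfy $B^+\subset D$ and $B^-\subset D^c$. The disjoint balls $B(x,\delta_D(x))$ and $B^-$ touch at $z_x$, so $x=(\delta_D(x),0)$ in these coordinates. Take $B'=B^-$. Take $B=B^+$ if $\delta_D(x)<r$, and $B=B(x,r)$ otherwise.

(iii) Integrate $\nu(x-\cdot)$ over $B'$ with $r=\varepsilon f(x_1)$, and use (i).
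\end{proof}

Since $\delta_D(x)^\alpha\lesssim m(x)$, considering $\delta_D(x)^\alpha\le t$ and $\delta_D(x)^\alpha>t$ separately shows that $t\psi(t,x)\simeq t\wedge\big(\delta_D(x)^{\alpha/2}(m(x)\wedge t)^{1/2}\big)$. Consequently,
\begin{equation}\label{e:psi}
\psi(t,x)\lesssim\Psi(t,x)\lesssim(1+t)\psi(t,x),\qquad\text{and}\qquad t\psi(t,x)w(x)\simeq\phi(x)\ \text{ if }t\ge m(x).
\end{equation}
Multiplying $t$ by a fixed constant changes $p$ and $\psi$ only by bounded factors. By \eqref{e:free},
\begin{equation}\label{e:pw}
p(t,x,z)\gtrsim(1+t)^{-1-d/\alpha}\,t\,w(x)\qquad\text{if }|z|\lesssim1+|x|.
\end{equation}
Finally, integrating over $(0,1)$ only, we have
\begin{equation}\label{e:I}
I(t,R)\gtrsim e^{-t/f(1)^\alpha}.
\end{equation}

\subsection{Estimate of the mean exit time}

\begin{lemma}\label{l:exit}
For all $t>0$ and $x\in D$, $\ \Ee^x[\tau_D\wedge t]\lesssim t\psi(t,x)$.
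\end{lemma}

\begin{proof}
Write $m=m(x)$. By \eqref{e:ext} for the ball $B'$ of radius $\varepsilon f(x_1)$, we have $\Pp^x(\tau_D>s)\lesssim1\wedge(\delta_D(x)^{\alpha/2}s^{-1/2})$ for $s\le m$. Integration gives the claim for $t\le m$. As $t\psi(t,x)$ is non-decreasing in $t$, it remains to show that $\Ee^x\tau_D\lesssim\Ee^x[\tau_D\wedge m]$.

Let $U=D\cap B(x,1)$. By Lemma \ref{l:geo} and \eqref{e:doub}, $\kappa\gtrsim1$ on $D$ and $\kappa\gtrsim1/m$ on $U$. So \eqref{e:Gk} gives $\sup_{z\in D}\Ee^z\tau_D\lesssim1$ and $\sup_{z\in U}\Ee^z\tau_U\lesssim m$. Now use the strong Markov property at $\tau_U$ with \eqref{e:dyn}, and then the Markov property at time $m$:
\begin{align*}
\Ee^x\tau_D&\lesssim\Ee^x\tau_U+\Pp^x(|X_{\tau_U}-x|\ge1)\lesssim\Ee^x\tau_U\\
&\lesssim\Ee^x[\tau_U\wedge m]+m\,\Pp^x(\tau_U>m)\le2\,\Ee^x[\tau_D\wedge m].\qedhere
\end{align*}
\end{proof}

\section{Two-sided estimates for all $t>0$}\label{section3}

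\subsection{Lower bound}
We let the process jump from a small ball into a larger one. Most of the larger ball lies outside the smaller, wherever the two are placed, so points near the diagonal need no separate treatment.

\begin{lemma}\label{l:low}{\bf(One jump)}\,\,
There is $c>0$ such that for all $t>0$ and $x,y\in D$,
$$p_D(t,x,y)\gtrsim\psi(t,x)\psi(t,y)p(t,x,y)e^{-ct/m_*}.$$
\end{lemma}

\begin{proof}
By symmetry assume that $m(x)\le m(y)$. Put
$$\rho=\tfrac14\varepsilon(m(x)\wedge t)^{1/\alpha},\qquad r=\varepsilon(m(y)\wedge t)^{1/\alpha},$$
so that $\rho\le r/4$ and $r^\alpha\le t/2$. Let $U\ni x$ and $V\ni y$ be the balls in $D$ of radii $\rho$ and $r$ given by Lemma \ref{l:geo}(ii). Since $\delta_D^\alpha\lesssim m$,
$$\rho^{\alpha/2}\delta_U(x)^{\alpha/2}\simeq t\psi(t,x),\qquad r^{\alpha/2}\delta_V(y)^{\alpha/2}\simeq t\psi(t,y).$$
The set $V'=\{v\in V\setminus\overline U:\delta_V(v)>r/2\}$ has volume at least $(2^{-d}-4^{-d})|V|$. By \eqref{e:smp} and \eqref{e:IW},
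$$
p_D(t,x,y)\ge\int_0^{\rho^\alpha}\!\!\int_U\int_{V'}p_U(s,x,u)\,\nu(u-v)\,p_V(t-s,v,y)\,dv\,du\,ds.
$$
Here $|u-v|\lesssim t^{1/\alpha}+|x-y|$, so $\nu(u-v)\gtrsim p(t,x,y)/t$. Also $t-s\ge r^\alpha$, so \eqref{e:ball} gives
$$
\int_{V'}p_V(t-s,v,y)\,dv\gtrsim r^{-\alpha/2}\delta_V(y)^{\alpha/2}e^{-\lambda t/r^\alpha}\gtrsim\psi(t,y)e^{-\lambda t/r^\alpha}.
$$
By \eqref{e:ball} again,
$$
\int_0^{\rho^\alpha}\!\!\int_Up_U(s,x,u)\,du\,ds\ge\rho^\alpha\,\Pp^x(\tau_U>\rho^\alpha)\gtrsim\rho^{\alpha/2}\delta_U(x)^{\alpha/2}\simeq t\psi(t,x).
$$
Multiply the three bounds and note that $t/r^\alpha\le\varepsilon^{-\alpha}(1+t/m_*)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem $\ref{One}$]
Lemma \ref{l:low} accounts for the first term of $H_b$. For the second, let
$$W=\{z:2M<z_1<2M+R,\ |\tilde z|<f(2z_1)/2\}.$$
Let $z\in W$. Every $v\in B(z,f(2z_1)/2)$ satisfies $M<v_1<2z_1$ and $|\tilde v|<f(2z_1)\le f(v_1)$, so this ball lies in $D$. Hence $\delta_D(z)^\alpha\simeq m(z)$, and $\psi(t,z)\simeq1\wedge(m(z)/t)\ge e^{-t/m(z)}$. Moreover, $|z|\lesssim R\lesssim1+|x|$ and $m(z)\le f(0)^\alpha$. Therefore Lemma \ref{l:low} and \eqref{e:pw} give
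$$p_D(t/2,x,z)\gtrsim t\psi(t,x)w(x)e^{-c_1t/m(z)}.$$
The same holds with $y$ in place of $x$. By the Chapman--Kolmogorov equation,
$$p_D(t,x,y)\gtrsim\psi(t,x)\psi(t,y)\,t^2w(x)w(y)\int_We^{-2c_1t/m(z)}\,dz.$$
For $z_1=2M+s$ with $s>0$ we have $f(2z_1)\simeq f(z_1)\simeq f(s)$. So the last integral is $\gtrsim I(c_2t,R)$.
\end{proof}

\subsection{Upper bound}
In the next two lemmas and in Proposition \ref{p:up}, $D$ is an arbitrary open set, and the constants depend only on $d$ and $\alpha$.

\begin{lemma}\label{l:bdry}{\bf(Boundary factor)}\,\,
For all $t>0$ and $x,y\in D$,
$$p_D(t,x,y)\lesssim t^{-1}\Ee^x[\tau_D\wedge t]\,p(t,x,y).$$
\end{lemma}

\begin{proof}
Put $r=|x-y|$. If $r^\alpha\le t$, then the Chapman--Kolmogorov equation and Markov's inequality give
$$p_D(t,x,y)\lesssim t^{-d/\alpha}\,\Pp^x(\tau_D>t/2)\lesssim t^{-1-d/\alpha}\,\Ee^x[\tau_D\wedge t].$$
If $r^\alpha>t$, use the equality in \eqref{e:smp} with $U=D\cap B(x,r/4)$. By \eqref{e:IW}, the event $\{X_{\tau_U}\in B(y,r/2)\}$ contributes at most a constant times
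$$r^{-d-\alpha}\int_0^t\Pp^x(\tau_U>s)\int_{\R^d}p(t-s,v,y)\,dv\,ds=r^{-d-\alpha}\,\Ee^x[\tau_U\wedge t].$$
By \eqref{e:free} and \eqref{e:dyn}, the event $\{X_{\tau_U}\in D\setminus B(y,r/2)\}$ contributes at most a constant times
$$tr^{-d-\alpha}\,\Pp^x(|X_{\tau_U\wedge t}-x|\ge r/4)\lesssim tr^{-d-2\alpha}\,\Ee^x[\tau_U\wedge t]\le r^{-d-\alpha}\,\Ee^x[\tau_U\wedge t].$$
Since $\tau_U\le\tau_D$, the claim follows from \eqref{e:free}.
\end{proof}

For a Borel function $h\ge0$ on $D$ and $x\in D$, define
$$Q_th(x):=\Ee^x\big[e^{A_t/2}h(X_t);t<\tau_D\big],\qquad A_t:=\int_0^t\kappa(X_s)\,ds.$$
By \eqref{e:Gk}, $A_t$ is almost surely finite on $\{t<\tau_D\}$.

\begin{lemma}\label{l:Q}{\bf(Weighted semigroup)}\,\,
For all $t>0$, $x\in D$ and $h\ge0$,
$$Q_th(x)\lesssim\int_Dp(t,x,y)h(y)\,dy.$$
\end{lemma}

\begin{proof}
Expanding the exponential and using the Markov property, we see that $Q_t$ has the kernel $\sum_{n\ge0}2^{-n}k_n(t,x,y)$, where $k_0=p_D$ and
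$$
k_n(t,x,y)=\int_{\substack{s_1,\dots,s_n>0\\ s_1+\dots+s_n<t}}\int_{D^n}\prod_{j=0}^np_D(s_j,z_j,z_{j+1})\prod_{j=1}^n\kappa(z_j)\,dz_1\cdots dz_n\,ds_1\cdots ds_n.
$$
Here $z_0=x$, $z_{n+1}=y$ and $s_0=t-s_1-\dots-s_n$.

Put $\gamma=(d/\alpha)\vee(d+\alpha)$. At each point of the domain of integration, some index $i$ satisfies
$$p(s_i,z_i,z_{i+1})\lesssim(n+1)^\gamma p(t,x,y).$$
This follows from \eqref{e:free}: if $|x-y|^\alpha\le t$, choose $i$ with $s_i\ge t/(n+1)$, and otherwise choose $i$ with $|z_i-z_{i+1}|\ge|x-y|/(n+1)$. Hence
$$
\prod_{j=0}^np_D(s_j,z_j,z_{j+1})\lesssim(n+1)^\gamma p(t,x,y)\sum_{i=0}^n\prod_{j\ne i}p_D(s_j,z_j,z_{j+1}).
$$
In the $i$th term take $(s_j)_{j\ne i}$ as the time variables, which is a change of variables with Jacobian one, and let each of them range over $(0,\infty)$. Integrate successively in
$$(s_{i-1},z_i),\ \dots,\ (s_0,z_1),\qquad\text{and then in}\qquad(s_{i+1},z_{i+1}),\ \dots,\ (s_n,z_n).$$
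By \eqref{e:Gk} and the symmetry of $p_D$, each integration gives a factor of at most one. Thus $k_n\lesssim(n+1)^{\gamma+1}p$ uniformly in $n$. Since $\sum_n2^{-n}(n+1)^{\gamma+1}<\infty$, the lemma follows.
\end{proof}

\begin{proposition}\label{p:up}
The inequality \eqref{e:key} holds for every open set $D$, all $t>0$ and all $x,y\in D$.
\end{proposition}

\begin{proof}
On $\{t<\tau_D\}$, Jensen's inequality gives
$$1=e^{A_t/2}e^{-A_t/2}\le e^{A_t/2}\,\frac1t\int_0^te^{-t\kappa(X_s)/2}\,ds.$$
Multiply by $h(X_t)$, where $h=p(t,\cdot,y)$, and take the expectation under $\Pp^u$, $u\in D$. The Markov property at time $s$ and two applications of Lemma \ref{l:Q} yield
\begin{align*}
\int_Dp_D(t,u,v)p(t,v,y)\,dv&\le\frac1t\int_0^tQ_s\big(e^{-t\kappa/2}Q_{t-s}h\big)(u)\,ds\\
&\lesssim\frac1t\int_0^t\!\int_Dp(s,u,z)e^{-t\kappa(z)/2}p(2t-s,z,y)\,dz\,ds.
\end{align*}
Now write $p_D(3t,x,y)=\iint p_D(t,x,u)p_D(t,u,v)p_D(t,v,y)\,du\,dv$ and apply Lemma \ref{l:bdry} to the first and last factors. Together with the previous display, this gives
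$$
p_D(3t,x,y)\lesssim\frac{\Ee^x[\tau_D\wedge t]}{t}\,\frac{\Ee^y[\tau_D\wedge t]}{t}\cdot\frac1t\int_0^t\!\int_Dp(t+s,x,z)e^{-t\kappa(z)/2}p(2t-s,z,y)\,dz\,ds.
$$
By \eqref{e:free}, both $t+s$ and $2t-s$ may be replaced by $3t$. Finally, replace $t$ by $t/3$.
\end{proof}

From now on $D$ is again a horn-shaped $C^{1,1}$ region.

\begin{proof}[Proof of the upper bound in Theorem $\ref{One}$]
By \eqref{e:key}, Lemma \ref{l:exit} and Lemma \ref{l:geo}(iii),
$$p_D(t,x,y)\lesssim\psi(t,x)\psi(t,y)\int_Dp(t,x,z)e^{-c_1t/m(z)}p(t,z,y)\,dz.$$
If $2+|z|>R/2$, then $m(z)\lesssim m_*$ by Lemma \ref{l:geo}(i) and \eqref{e:doub}. So this part of the integral is at most $e^{-c_2t/m_*}p(2t,x,y)\simeq e^{-c_2t/m_*}p(t,x,y)$.

If $2+|z|\le R/2$, then $|x-z|\ge(2+|x|)/2$, so $p(t,x,z)\lesssim tw(x)$. Likewise $p(t,z,y)\lesssim tw(y)$. It remains to note that, by Definition \ref{d:horn}(i), (ii) and \eqref{e:I},
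\[
\int_{D\cap\{z_1<R\}}e^{-c_1t/m(z)}\,dz\lesssim e^{-c_1t/f(0)^\alpha}+I(c_1t,R)\lesssim I(c_3t,R).\qedhere
\]
\end{proof}

\section{The two ranges of time}\label{section4}

The rest of the paper uses only Theorem \ref{One} and elementary inequalities. In this section we assume, by symmetry, that $|y|\le|x|$, so that $R=2+|y|$.

\subsection{Case I: $t\le Km_*\log R$ for any given $K>0$}

\begin{proposition}\label{p:small}
For every $K>0$, the estimate \eqref{e:hk2} holds for $0<t\le Km_*\log R$, with constants depending on $K$.
\end{proposition}

\begin{proof}
We have $w(y)I(at,R)\lesssim R^{1-d-\alpha}e^{-at/f(0)^\alpha}$. By \eqref{e:pw} with $z=y$, and since $d\ge2$,
$$
t^2w(x)w(y)I(at,R)\lesssim t(1+t)^{1+d/\alpha}e^{-at/f(0)^\alpha}\,\frac{p(t,x,y)}{R}\lesssim\frac{p(t,x,y)}{R}\le p(t,x,y)e^{-t/(Km_*)}.
$$
So Theorem \ref{One} gives \eqref{e:hk2} with $\psi$ in place of $\Psi$. We may replace $\psi$ by $\Psi$ because of \eqref{e:psi} and the bound $(1+t)^2\lesssim e^{t/f(0)^\alpha}\le e^{t/m_*}$.
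\end{proof}

\subsection{Case II: $t\ge K_0m_*\log R$ for some large $K_0$}

\begin{proposition}\label{p:large}
There are $K_0,a_0>0$ such that for $t\ge K_0m_*\log R$,
$$\phi(x)\phi(y)I(bt,R)\lesssim p_D(t,x,y)\lesssim\phi(x)\phi(y)I(a_0t,R).$$
\end{proposition}

\begin{proof}
Let $N=(2+q)(d+\alpha)+q\alpha$ and $K_0=2\vee(2N/a)$. Then $t\ge m_*$, so \eqref{e:psi} gives
$$\psi(t,x)\psi(t,y)\,t^2w(x)w(y)\simeq\phi(x)\phi(y).$$
The lower bound now follows from Theorem \ref{One}, and for the upper bound we need only treat the first term of $H_a$.

Since $t\ge m_*\gtrsim R^{-q\alpha}$, we have $1+|x|\le R+|x-y|\lesssim R^{1+q}(t^{1/\alpha}+|x-y|)$. Using also $1\le R^{d+\alpha}w(y)$ and $1\lesssim tR^{q\alpha}$, we get from \eqref{e:free} that
$$p(t,x,y)\lesssim R^{(1+q)(d+\alpha)}\,t\,w(x)\lesssim R^N\,t^2w(x)w(y).$$
By the choice of $K_0$ and \eqref{e:I},
$$R^Ne^{-at/m_*}\le e^{-at/(2m_*)}\le e^{-at/(2f(0)^\alpha)}\lesssim I(c_1t,R).$$
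Take $a_0=a\wedge c_1$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{section5}

Part (1) is Proposition \ref{p:small} with $K=C_1/\log2$, because $t/m_*$ is then bounded.

For part (2), we first estimate $t_0$. By \eqref{e:t0}, $u=t_0(x)/m(x)$ solves $ue^{C_0u}=L$, where
$$1+|x|\lesssim L:=\frac{(1+|x|)^{d+\alpha-1}}{m(x)}\lesssim(1+|x|)^{d+\alpha-1+q\alpha}.$$
Thus $u$ is bounded away from zero, and $u\simeq\log(2+L)\simeq\log(2+|x|)$. By Lemma \ref{l:geo}(i), $t_0(x)\simeq g(2+|x|)$. This gives the assertions about $\sup_Dt_0$ and $\inf_Dt_0$.

Let $t_*=t_0(x)\vee t_0(y)$ in case (i), and $t_*=t_0(x)\wedge t_0(y)$ in case (ii). In both cases the monotonicity of $g$ gives
\begin{equation}\label{e:tstar}
t_*\simeq g(R)\simeq m_*\log R.
\end{equation}
So, whatever the value of $C_2$, Proposition \ref{p:small} proves \eqref{e:hk2} for $t\le C_2t_*$.

Choose $C_3$ so small that $g(s)\le C_3t$ implies $a_0tf(s)^{-\alpha}\ge4\log(2+s)$. Then, with $c_1=a_0/(2f(0)^\alpha)$,
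\begin{equation}\label{e:tail}
\int_{\{s>0:\,g(s)\le C_3t\}}f(s)^{d-1}e^{-a_0tf(s)^{-\alpha}}\,ds\lesssim e^{-c_1t}\int_0^\infty\frac{ds}{(2+s)^2}\le e^{-c_1t}.
\end{equation}
By \eqref{e:tstar}, we can choose $C_2$ so large that $t\ge C_2t_*$ implies both $t\ge K_0m_*\log R$ and $g(R)\le C_3t$. For such $t$, Proposition \ref{p:large} applies.

In case (i), we have $s_1(C_3t)\le R$, and $g(s)\le C_3t$ for all $s>s_1(C_3t)$. Hence \eqref{e:I} and \eqref{e:tail} give
$$
I(bt,R)\gtrsim I(bt,s_1(C_3t))\vee e^{-bt/f(1)^\alpha},\qquad I(a_0t,R)\lesssim I(a_0t,s_1(C_3t))\vee e^{-c_1t}.
$$
This proves \eqref{e:hk3} with $C_4=b\vee(b/f(1)^\alpha)$ and $C_5=a_0\wedge c_1$.

In case (ii), we have $g(s)\le C_3t$ for all $s\le R$. Hence \eqref{e:I} and \eqref{e:tail} give $I(bt,R)\gtrsim e^{-bt/f(1)^\alpha}$ and $I(a_0t,R)\lesssim e^{-c_1t}$, which proves \eqref{e:hk5}. \qed

\end{document}
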